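\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dB}[1]{\,d\overleftarrow{B_{#1}}}

\begin{document}

\title{Finite-time blow-up for systems of BDSDEs and associated backward SPDEs with small smooth gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Systems of backward doubly stochastic differential equations (BDSDEs) are well posed in $L^2$ when the coefficient $g$ of the backward integral is a strict contraction in $z$. We show that under this condition smooth data need not produce a classical, or even a locally bounded, solution of the associated SPDE, however small the contraction constant is. In every large dimension $d$ we construct a smooth $g$, with bounded derivatives of all positive orders and $\Lip(g)^2\le Cd^{-1/2}$, such that the heat system driven by the noise $g(\nabla u)\,dB$ has a smooth periodic solution which blows up almost surely at a deterministic time. Any power rate of blow-up can be prescribed. In a second example $g$ is bounded, and the gradient stays bounded but becomes discontinuous. The dependence on the dimension is necessary, since the solution is continuous in space at each time when $(d-1)\Lip(g)^2<1$. For mean-field systems no smallness suffices even when $d=1$: the value function can be smooth in space for each fixed initial law and almost surely unbounded on a compact set of laws.
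\end{abstract}

\section{Introduction}

In 1994 Pardoux and Peng \cite{PP} added to a backward SDE a second stochastic integral, a backward It\^o integral driven by an independent Brownian motion $B$. The resulting backward doubly stochastic differential equations (BDSDEs, for short) represent the solutions $u:[0,T]\times\R^d\to\R^k$ of systems of backward stochastic PDEs
\begin{equation}\label{eq1.1}
u(t,x)=\Phi(x)+\int_t^T\big(\mathcal Lu+f(x,u,\nabla u\,\sigma)\big)(s,x)\,ds+\int_t^Tg(x,u,\nabla u\,\sigma)(s,x)\dB{s},
\end{equation}
where $\mathcal L$ generates a diffusion with coefficient $\sigma$. With Lipschitz coefficients the BDSDE is uniquely solvable as soon as
\begin{equation}\label{eq1.2}
|g(x,y,z)-g(x,y,z')|^2\le\alpha|z-z'|^2\quad\text{for some }\alpha<1.
\end{equation}
This is also the condition of the theory of Sobolev solutions of \eqref{eq1.1}; see Bally and Matoussi \cite{BM}.

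Whether smooth data give a smooth solution is a different matter. For their regularity theory Pardoux and Peng add to \eqref{eq1.2} a matrix inequality on $\partial_zg$. For $k\ge2$ it forces $g$ to be affine in $z$ (Remark \ref{re2.1}). The question was taken up again by Buckdahn, Li and Xing \cite{BLX}, who extended the representation to scalar mean-field equations by the splitting method of \cite{BLPR}. They point out that a nonlinear $g$ puts the square of $\partial_xZ$ under the backward integral in the equation for the second derivative \cite[Remark 8.1]{BLX}. They therefore assume that $g$ is affine in $z$, and also that $\alpha$ is small. Moreover, they obtain regularity in the law only in the sense of moments, because Kolmogorov's criterion is unavailable on the Wasserstein space \cite[Remark 4.2]{BLX}. It is natural to ask whether such restrictions belong to the method or to the equations.

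On the SPDE side, solutions of scalar equations with gradient noise are bounded (Dareiotis and Gerencs\'er \cite{DG15,DG17}), and they are H\"older continuous when the transport noise is smooth (Agresti, Sauerbrey and Veraar \cite{ASV}). For linear systems, Brze\'zniak and Veraar \cite{BV} discovered that high moments can explode under the usual parabolicity condition; see also Kim and Lee \cite{KL} and Du, Liu and Zhang \cite{DLZ}. The paths of such systems remain smooth if the data and coefficients are smooth, by the $L^2$-theory and Sobolev's embedding. Deterministic systems do develop singularities, as shown by De Giorgi \cite{DeG}, Ne\v cas \cite{Ne}, Star\'a and John \cite{SJ} and Mooney \cite{Mo}, and Beck and Flandoli \cite{BF} studied whether noise can prevent them. In those examples the singularity comes from the second order operator. We know of no earlier example in which it is created by a smooth, globally Lipschitz noise acting on the heat equation.

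In this paper we answer the question for systems, the original setting of \cite{PP}. We consider the simplest case of \eqref{eq1.1},
\begin{equation}\label{eq1.3}
u(t,x)=\Phi(x)+\frac12\int_t^T\Delta u(s,x)\,ds+\int_t^Tg(\nabla u(s,x))\dB{s},
\end{equation}
with $\Phi$ smooth and periodic, and $g$ smooth with bounded derivatives. Our main result, Theorem \ref{th5.1}, gives for all large $d$ data satisfying \eqref{eq1.2} with $\alpha\le Cd^{-1/2}$ for which the unique solution is smooth on $(0,T]$ and $\sup_x|u(t,x)|$ tends to infinity as $t\downarrow0$, like any prescribed negative power of $t$. The same theorem gives an example with bounded $g$ in which $u$ and $\nabla u$ stay bounded but $u(0,\cdot)$ is not of class $C^1$. So for systems the affine structure cannot be replaced by \eqref{eq1.2}, nor by any smallness condition on $\alpha$ that is independent of the dimension.

For mean-field systems the law supplies the missing dimensions. Theorem \ref{th6.1} shows that already for $d=1$, and for every $\alpha>0$, the value function $V(t,x,\mu)$ may have no version that is locally bounded in $\mu$.

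Let us explain the construction. Write $\R^d=\R\times\R^l$ with variables $(x,y)$. If
\begin{equation}\label{eq1.4}
\partial_t\Psi=\tfrac12\big(\Delta_y\Psi-\partial_x^2\Psi\big),
\end{equation}
then $u(t,x,y)=\Psi(t,x,y+\sqrt2(B_T-B_t))$ solves the heat equation with the transport noise $\sqrt2\,\nabla_yu\,d\overleftarrow B$. This linear equation violates \eqref{eq1.2} and has singular solutions. We find one for which
\begin{equation}\label{eq1.5}
\nabla_y\Psi=G(\partial_x\Psi)
\end{equation}
with $G$ smooth and $\Lip(G)\le Cl^{-1/4}$. The same $u$ then solves a well-posed nonlinear equation. The components of $\Psi$ are the zeroth and first moments in $\eta\in\R^l$ of a family of plane waves with phase $x+\eta\cdot y$, so that \eqref{eq1.5} asks for the second moments as a function of the lower ones. Concentration on high-dimensional spheres makes this function slowly varying. The strategy of building the solution first and the nonlinearity afterwards is borrowed from the elliptic counterexamples of Ne\v cas \cite{Ne}, \v Sver\'ak and Yan \cite{SY} and Mooney and Savin \cite{MS}.

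We emphasize that the examples need $k\ge2$ and say nothing against the scalar results of \cite{PP,BLX}. We do not determine the smallest dimension in which blow-up occurs, and we locate the critical value of $\alpha$ only between $1/(d-1)$ and $Cd^{-1/2}$ (Corollary \ref{cor5.1}).

The paper is organized as follows. Section 2 contains preliminaries and the continuity result for small $\alpha$. Section 3 constructs homogeneous solutions of \eqref{eq1.4}, and Section 4 establishes \eqref{eq1.5}. Section 5 proves the blow-up for \eqref{eq1.3}, and Section 6 treats mean-field BDSDEs. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}

Fix $T>0$, and let $W$ and $B$ be independent Brownian motions with values in $\R^d$ and $\R^l$. Put $\mathcal F_s=\mathcal F^W_{0,s}\vee\mathcal F^B_{s,T}$. We denote by $\mathcal S^2$ the continuous $(\mathcal F_s)$-adapted processes with square integrable supremum, and by $\mathcal H^2$ the adapted processes that are square integrable for $ds\,dP$.

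Vectors, matrices and tensors carry the Euclidean (Hilbert--Schmidt) norm, and $\Lip$ refers to these norms. We identify $\C$ with $\R^2$ and put $\T=\R/2\pi\mathbb Z$. A function on a set with boundary is smooth if all its derivatives extend continuously to the boundary. We write $a\asymp b$ if $a/b$ lies between two positive deterministic constants. Throughout, $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\medskip
\noindent\textbf{Assumption (H2.1)} $\Phi\in C^\infty(\T^d;\R^k)$. The map $g:\R^{k\times d}\to\R^{k\times l}$ is smooth, its derivatives of all positive orders are bounded, and $\Lip(g)^2\le\alpha$, where $0<\alpha<1$.
\medskip

For $X^{t,x}_s=x+W_s-W_t$ we consider the BDSDE
\begin{equation}\label{eq2.1}
Y^{t,x}_s=\Phi(X^{t,x}_T)+\int_s^Tg(Z^{t,x}_r)\dB{r}-\int_s^TZ^{t,x}_r\,dW_r,\quad s\in[t,T].
\end{equation}
By \cite[Theorem 1.1]{PP} it has a unique solution in $\mathcal S^2\times\mathcal H^2$, and uniqueness holds on every interval $[t',T]\subset[t,T]$. The value function is $V(t,x):=Y_t^{t,x}$.

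We use the following It\^o formula (\cite[Lemma 1.3]{PP}; see \cite[Theorem 2.1]{BLX} for the dependence on time). Let $U\in\mathcal S^2$ and $\beta,\gamma\in\mathcal H^2$ satisfy $U_s=U_T+\int_s^T\beta_r\dB{r}-\int_s^T\gamma_r\,dW_r$, and let $F\in C^{1,2}$ have bounded $\partial_tF$ and $D^2F$. Then
\begin{equation}\label{eq2.2}
\begin{split}
F(s,U_s)=F(T,U_T)&+\int_s^T\Big(-\partial_tF+\tfrac12\tr\big[D^2F\,(\beta_r\beta_r^*-\gamma_r\gamma_r^*)\big]\Big)(r,U_r)\,dr\\
&+\int_s^TDF(r,U_r)\beta_r\dB{r}-\int_s^TDF(r,U_r)\gamma_r\,dW_r .
\end{split}
\end{equation}

\begin{remark}\label{re2.1}
The additional hypothesis (H.3) of \cite{PP} reads $(g'(z)\theta)(g'(z)\theta)^*\le\theta\theta^*$ for all $\theta\in\R^{k\times d}$. For $\theta=e\otimes q$ it forces the columns of $g'(z)\theta$ to be multiples of $e$. A linear map for which every vector is an eigenvector is scalar, so $g'(z)\theta=\theta\,b(z)$ with $b(z)\in\R^{d\times l}$. Hence the $j$-th row of $g$, and with it $b$, depends only on the $j$-th row of $z$. This holds for each $j$. So if $k\ge2$, then $b$ is constant and $g$ is affine.
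\end{remark}

The next estimate is the BDSDE form of the $p$-dependent parabolicity condition of \cite{BV,DLZ}. We include it for comparison with our examples.

\begin{proposition}\label{prop2.1}
Under Assumption (H2.1), with $p=1+1/\alpha$,
\[
E|V(t,x)-V(t,x')|^p\le\Lip(\Phi)^p|x-x'|^p .
\]
If $(d-1)\alpha<1$, then $V(t,\cdot)$ has a H\"older continuous version for every $t$.
\end{proposition}

\begin{proof}
Let $\varphi_N(y)=|y|^p$ for $|y|\le N$, and $\varphi_N(y)=\frac p2N^{p-2}|y|^2-(\frac p2-1)N^p$ otherwise. Then $\varphi_N\in C^{1,1}$ and $0\le\varphi_N\le|\cdot|^p$. The eigenvalues of $D^2\varphi_N$ are nonnegative, and the largest is at most $p-1=1/\alpha$ times the smallest. Consequently,
\[
\tr[D^2\varphi_N(\beta\beta^*-\gamma\gamma^*)]\le0\quad\text{whenever }|\beta|^2\le\alpha|\gamma|^2 .
\]
This inequality is preserved by mollification of $\varphi_N$. We apply \eqref{eq2.2} to the mollified function and to $Y^{t,x}-Y^{t,x'}$, take expectations and remove the mollification. This gives $E\varphi_N(V(t,x)-V(t,x'))\le\Lip(\Phi)^p|x-x'|^p$, and we let $N\to\infty$. Finally, $(d-1)\alpha<1$ means $p>d$, so that Kolmogorov's criterion applies.
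\end{proof}

\section{Homogeneous solutions of the linear equation}

In Sections 3 and 4 everything is deterministic, $x\in\R$ and $y\in\R^l$. We fix $\kappa\ge0$, which will be the blow-up exponent of the gradient. Functions that are radial in $y$ are written in terms of
\[
p=(t,x,q),\qquad q=|\hat y|^2,\qquad \hat y=y/\sqrt l .
\]
The point $p$ ranges over $\D=\{t\ge0,\ q\ge0\}\setminus\{0\}\subset\R^3$. We put $\|p\|=(t+x^2+q)^{1/2}$ and $\delta_\rho p=(\rho^2t,\rho x,\rho^2q)$ for $\rho>0$.

Let $\mathcal M$ be the space of smooth functions $M(\theta,\sigma)$ on $[0,\infty)^2$ for which all the seminorms $[M]_n=\max_{|\beta|\le n}\sup(1+\theta+\sigma)^n|\partial^\beta M|$ are finite. For $M\in\mathcal M$, $\operatorname{Re}\zeta>0$ and $t+q>0$ we define
\begin{equation}\label{eq3.1}
T_\zeta M(p)=\int_0^\infty\lambda^{\zeta-1}e^{i\lambda x}M(\lambda^2t,\lambda^2q)\,d\lambda .
\end{equation}

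\begin{lemma}\label{le3.1}
$T_\zeta M(p)$ extends to a function that is smooth in $p\in\D$ and meromorphic in $\zeta\in\C$. Its poles are simple and lie in $\{0,-1,-2,\dots\}$, and its residue at $0$ is $M(0,0)$. It satisfies
\begin{equation}\label{eq3.2}
T_\zeta M(\delta_\rho p)=\rho^{-\zeta}\,T_\zeta M(p).
\end{equation}
For $\zeta\notin\{0,-1,\dots\}$ and compact $\mathcal K\subset\D$ there are $C,n$, independent of $M$, with $\|T_\zeta M\|_{C^1(\mathcal K)}\le C[M]_n$.
\end{lemma}

The proof is given in Appendix A.1. Identities that are obtained by differentiating under the integral sign for $t>0$ and large $\operatorname{Re}\zeta$ persist by continuity and analytic continuation. We use this without further comment.

For $c\in\{2,3\}$ let $\nu_l^c$ be a smooth, rotation invariant probability density on $\R^l$ supported in $\{c\le|\eta|^2\le c+1/l\}$. Define $M_l^c$ and $M^c_\infty$ by
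\begin{equation}\label{eq3.3}
M_l^c(\theta,|y|^2/l)=\int_{\R^l}e^{i\eta\cdot y-\theta(|\eta|^2-1)/2}\,\nu_l^c(\eta)\,d\eta,\qquad
M_\infty^c(\theta,\sigma)=e^{-((c-1)\theta+c\sigma)/2}.
\end{equation}

\begin{lemma}\label{le3.2}
For $l\ge3$ we have $M_l^c\in\mathcal M$. For every $n$, $[M_l^c-M_\infty^c]_n\to0$ as $l\to\infty$.
\end{lemma}

The proof is given in Appendix A.2. Next we show that finitely many of the limit functions determine the point $p$.

\begin{proposition}\label{prop3.1}
There is a finite set $\mathcal Z\subset\kappa+i(\mathbb Q\setminus\{0\})$ such that, with $J=\mathcal Z\times\{2,3\}$ and $v_\infty=(T_\zeta M_\infty^c)_{(\zeta,c)\in J}$, the following hold.
\begin{itemize}
\item[\rm(i)] For $n=-1,0,1$, the vector $(T_{\zeta+n}M^c_\infty)_{(\zeta,c)\in J}$ vanishes nowhere on $\D$.
\item[\rm(ii)] The map $v_\infty$ is an immersion of $\D$.
\item[\rm(iii)] If $\kappa>0$, then $v_\infty$ is injective. If $\kappa=0$, there is $\Lambda>1$ with $\Lambda^\zeta=1$ for all $\zeta\in\mathcal Z$, such that $v_\infty(p)=v_\infty(p')$ if and only if $p'=\delta_{\Lambda^j}p$ for some $j\in\mathbb Z$.
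\end{itemize}
\end{proposition}

\begin{proof}
We have $T_\zeta M_\infty^c(p)=\phi_\zeta(x,a_c(p))$, where
\[
\phi_\zeta(x,a)=\int_0^\infty\lambda^{\zeta-1}e^{i\lambda x-\lambda^2a/2}\,d\lambda,\qquad a_2(p)=t+2q,\quad a_3(p)=2t+3q,
\]
and $\phi_\zeta$ is extended as in Lemma \ref{le3.1}. Note that $(x,a_2,a_3)$ determines $p$. Differentiation and integration by parts give
\begin{equation}\label{eq3.4}
\partial_x\phi_\zeta=i\phi_{\zeta+1},\qquad\partial_a\phi_\zeta=-\tfrac12\phi_{\zeta+2},\qquad\zeta\phi_\zeta+ix\phi_{\zeta+1}-a\phi_{\zeta+2}=0 .
\end{equation}
For fixed $(x,a)\neq0$, the function $\zeta\mapsto\phi_\zeta$ has residue $1$ at $0$, so it is not identically zero. The functions $\zeta\mapsto\phi_{\zeta+1}$ and $\zeta\mapsto\phi_{\zeta+2}$ are linearly independent, since only the first has a pole at $-1$. Recall also that a meromorphic function vanishing on $\mathcal L_\kappa:=\kappa+i(\mathbb Q\setminus\{0\})$ vanishes identically.

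\smallskip
\noindent\textbf{Step 1.} For each $p$ and $n$ there is thus $\zeta\in\mathcal L_\kappa$ with $T_{\zeta+n}M_\infty^2(p)\ne0$. The derivative of $T_\zeta M^c_\infty$ in the direction $\dot p=(\dot t,\dot x,\dot q)$ equals $i\dot x\phi_{\zeta+1}-\frac12a_c(\dot p)\phi_{\zeta+2}$. If it vanishes for all $\zeta\in\mathcal L_\kappa$ and both $c$, then $\dot p=0$ by linear independence. The set $\{\|p\|=1\}$ and the set of unit vectors over it are compact. Hence finitely many exponents give (i) and (ii) on this set, and by \eqref{eq3.2} on all of $\D$. Both properties survive any enlargement of $\mathcal Z$.

\smallskip
\noindent\textbf{Step 2.} Suppose that $T_\zeta M^c_\infty(p)=T_\zeta M^c_\infty(p')$ for all $\zeta\in\mathcal L_\kappa$ and both $c$. Subtracting the last identities in \eqref{eq3.4} at the two points, we get
\[
i(x-x')\phi_{\zeta+1}-(a_c(p)-a_c(p'))\phi_{\zeta+2}=0\quad\text{for all }\zeta,
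\]
so that $p=p'$. Now fix $C_0>0$ and consider the compact set of pairs
\begin{equation}\label{eq3.5}
\|p\|=1,\qquad\big|\log\|p'\|\big|\le C_0 .
\end{equation}
By (ii), $v_\infty$ separates those pairs with $0<|p-p'|<\varepsilon$, for some $\varepsilon>0$. The pairs with $|p-p'|\ge\varepsilon$ form a compact set, and each of them is separated by some $(\zeta,c)$. After adding finitely many exponents, $v_\infty$ therefore separates all pairs \eqref{eq3.5} with $p\ne p'$.

\smallskip
\noindent\textbf{Step 3.} By \eqref{eq3.2} it suffices to prove (iii) when $\|p\|=1$. Let $\kappa>0$. The components chosen in Step 1 form a vector of length $\asymp\|p\|^{-\kappa}$. So $v_\infty(p)=v_\infty(p')$ implies \eqref{eq3.5} with a constant $C_0$ fixed by Step 1, and Step 2 concludes.

Let $\kappa=0$. There is $C_1$ such that $|\zeta T_\zeta M^2_\infty(p)-1|\le C_1|\zeta|$ for $|\zeta|\le1/2$ and $\|p\|=1$. Apply Step 2 with $C_0=5C_1$. Choose an integer $n\ge\max(2,4C_1)$ with $\mathcal Z\subset(i/n)\mathbb Z$, add the exponent $i/n$, and put $\Lambda=e^{2\pi n}$. Then $v_\infty\circ\delta_\Lambda=v_\infty$.

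Conversely, let $v_\infty(p)=v_\infty(p')$. Applying a power of $\delta_\Lambda$ to $p'$, we may assume $|\log\|p'\||\le\pi n$. The component with exponent $i/n$ gives $1+\epsilon=\|p'\|^{-i/n}(1+\epsilon')$ with $|\epsilon|,|\epsilon'|\le C_1/n$. Thus $|\|p'\|^{-i/n}-1|\le3C_1/n$. Since $|e^{i\vartheta}-1|\ge2|\vartheta|/\pi$ for $|\vartheta|\le\pi$, we obtain \eqref{eq3.5}, and hence $p=p'$.
\end{proof}

From now on $J$ is fixed, and $m:=\#J$. Both depend only on $\kappa$. For a polynomial $P$ on $\R^l$ we set
\begin{equation}\label{eq3.6}
I^c_\zeta[P](t,x,y)=\int_0^\infty\lambda^{\zeta-1}\int_{\R^l}P(\eta)\,e^{i\lambda(x+\eta\cdot y)-\lambda^2t(|\eta|^2-1)/2}\,\nu_l^c(\eta)\,d\eta\,d\lambda .
\end{equation}
Write $M^{(n)}=(-2\partial_\sigma)^nM$. Differentiating \eqref{eq3.3} once and twice in $y$, we find, with $M=M_l^c$,
\begin{equation}\label{eq3.7}
\begin{gathered}
I^c_\zeta[1]=T_\zeta M,\qquad I^c_\zeta[\eta]=\frac i{\sqrt l}\,T_{\zeta+1}M^{(1)}\;\hat y,\\
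I^c_\zeta[\eta\otimes\eta]=\frac1l\Big(T_\zeta M^{(1)}\;\Id_l-T_{\zeta+2}M^{(2)}\;\hat y\otimes\hat y\Big).
\end{gathered}
\end{equation}
By Lemmas \ref{le3.1} and \ref{le3.2}, these formulas extend the three functions to all $\zeta\notin\{0,-1,\dots\}$, as smooth functions on $\{t\ge0\}\setminus\{0\}$. They solve \eqref{eq1.4}, because each exponential in \eqref{eq3.6} does. We define
\begin{equation}\label{eq3.8}
U=-i\big(I^c_{\zeta-1}[1],\ K\,I^c_{\zeta-1}[\eta]\big)_{(\zeta,c)\in J},\qquad K:=l^{1/4}.
\end{equation}
Then $\partial_xU=(v,w)\in\C^m\times\C^{m\times l}$, where
\begin{equation}\label{eq3.9}
v=(I^c_\zeta[1])_J,\qquad w=K(I_\zeta^c[\eta])_J,\qquad\text{and}\qquad\nabla_yU=\big(w/K,\ K(I^c_\zeta[\eta\otimes\eta])_J\big).
\end{equation}

\section{Construction of the coefficient}

We now express $\nabla_yU$ as a function of $\partial_xU$. We need the following extension lemma, which is proved in Appendix A.3.

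\begin{lemma}\label{le4.1}
Let $\mathcal K$ be a compact smooth manifold with corners, and let $v_l:\mathcal K\to\R^n$ be smooth maps converging in $C^1$ to a smooth injective immersion. There is $C$ such that, for all large $l$, every smooth $h:\mathcal K\to\C$ can be written as $h=h_0\circ v_l$, with $h_0\in C_c^\infty(\R^n)$ and $\|h_0\|_{C^1}\le C\|h\|_{C^1(\mathcal K)}$.
\end{lemma}

\begin{proposition}\label{prop4.1}
There are $C$ and $l_0$, depending only on $\kappa$, with the following property. For $l\ge l_0$ there is a smooth map $G_0$, with bounded derivatives of all positive orders and $\Lip(G_0)\le Cl^{-1/4}$, such that $\nabla_yU=G_0(\partial_xU)$ in a punctured neighbourhood of the origin.
\end{proposition}

\begin{proof}
In this proof $l$ is large, and the constants $C,C_0,C_1,C_*$ and those implied by $\asymp$ do not depend on $l$.

\smallskip
\noindent\textbf{Step 1.} With $M=M_l^c$ we consider the following $\C^m$-valued functions on $\D$:
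\[
v_l=(T_\zeta M)_J,\quad b=(T_{\zeta+1}M^{(1)})_J,\quad h^1=(T_\zeta M^{(1)})_J,\quad h^2=|b|^{-2}(T_{\zeta+2}M^{(2)})_J .
\]
Note that $(M^c_\infty)^{(1)}=cM^c_\infty$. By Lemmas \ref{le3.1} and \ref{le3.2}, Proposition \ref{prop3.1}(i) and \eqref{eq3.2},
\begin{equation}\label{eq4.1}
|v_l(p)|\asymp\|p\|^{-\kappa},\qquad|b(p)|\asymp\|p\|^{-\kappa-1}.
\end{equation}
On compact subsets of $\D$ we have $v_l\to v_\infty$ in $C^1$, and $h^1,h^2$ are bounded in $C^1$ uniformly in $l$. Under $\delta_\rho$ the component $(\zeta,c)$ of $h^1$ is multiplied by $\rho^{-\zeta}$, and that of $h^2$ by $\rho^{-(\zeta-2\kappa)}$.

Put $\tilde w=\frac{\sqrt l}{iK}\,w$, and denote its rows by $\tilde w_1,\dots,\tilde w_m\in\C^l$. By \eqref{eq3.7}, along our solution $v=v_l(p)$ and $\tilde w=b\otimes\hat y$. Since $|\hat y|\le\|p\|$, it follows that
\begin{equation}\label{eq4.2}
|\tilde w|\le C_*|v|,\qquad Q(\tilde w):=\sum_{j=1}^m\tilde w_j\otimes\overline{\tilde w_j}=|b|^2\,\hat y\otimes\hat y .
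\end{equation}
Therefore
\begin{equation}\label{eq4.3}
\nabla_yU=\Big(\frac wK,\ \frac Kl\big(h^1(p)\otimes\Id_l-h^2(p)\otimes Q(\tilde w)\big)\Big).
\end{equation}

\noindent\textbf{Step 2.} Write $\langle v\rangle=(1+|v|^2)^{1/2}$. We claim that there are smooth maps $H^1,H^2:\C^m\to\C^m$ with $h^j=H^j\circ v_l$ for small $\|p\|$, and
\begin{equation}\label{eq4.4}
|D^nH^1(v)|\le C_n\langle v\rangle^{1-n},\qquad|D^nH^2(v)|\le C_n\langle v\rangle^{-1-n},\qquad n\ge0 .
\end{equation}
Here $C_n$ may depend on $l$ for $n\ge2$.

If $\kappa=0$, all the functions $v_l,h^1,h^2$ are invariant under $\delta_\Lambda$. They descend to the quotient of $\D$ by the group generated by $\delta_\Lambda$. This quotient is a compact manifold with corners, on which $v_\infty$ is an injective immersion. Lemma \ref{le4.1} gives $H^1,H^2\in C_c^\infty$ with $C^1$-norms bounded uniformly in $l$. By \eqref{eq4.1} we can cut them off outside a ball independent of $l$, and \eqref{eq4.4} follows.

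If $\kappa>0$, choose $R$, independent of $l$, such that $\mathcal K=\{p\in\D:R^{-1}\le\|p\|\le R\}$ contains $\{|v_l|=1\}$. Let $h$ be a component of $h^1$ or $h^2$, so that $h\circ\delta_\rho=\rho^{-\omega}h$ with $\operatorname{Re}\omega=\kappa$ or $\operatorname{Re}\omega=-\kappa$, respectively. Let $h_0$ be given by Lemma \ref{le4.1} on $\mathcal K$. Define $A_\rho v=(\rho^{-\zeta}v_{\zeta,c})_J$. This is $\rho^{-\kappa}$ times a unitary map, and $v_l\circ\delta_\rho=A_\rho v_l$. For $v\ne0$ we set
\[
\tilde h(v)=\rho^{\omega}h_0(A_\rho v),\qquad\text{where }\rho=|v|^{1/\kappa}.
\]
Since $|A_\rho v|=1$, we have $\tilde h\circ v_l=h$ on $\D$. Moreover $\tilde h\circ A_r=r^{-\omega}\tilde h$ for all $r>0$. Hence $|D^n\tilde h(v)|\le C_n|v|^{\operatorname{Re}\omega/\kappa-n}$, where $C_0$ and $C_1$ are controlled by $\|h_0\|_{C^1}$. The functions $(1-\chi(|v|))\tilde h(v)$ are the components of the required maps, because $|v_l(p)|\ge2$ for small $\|p\|$.

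\smallskip
\noindent\textbf{Step 3.} For arbitrary $(v,\tilde w)$ we define
\[
N(v,\tilde w)=\chi\Big(\frac{|\tilde w|^2}{C_*^2\langle v\rangle^2}\Big)\,H^2(v)\otimes Q(\tilde w).
\]
We have $|Q(\tilde w)|\le|\tilde w|^2$ and $\|DQ(\tilde w)\|\le2|\tilde w|$, whatever the value of $l$. On the support of $N$ we have $|\tilde w|\le2C_*\langle v\rangle$, and the gradient of the cut-off factor is at most $C/\langle v\rangle$. So \eqref{eq4.4} gives $\Lip(N)\le C$, and it shows that the higher derivatives of $N$ are bounded for each $l$. Set
\[
G_0(v,w)=\Big(\frac wK,\ \frac Kl\Big(H^1(v)\otimes\Id_l-N\Big(v,\frac{\sqrt l}{iK}w\Big)\Big)\Big).
\]
By \eqref{eq4.2} and \eqref{eq4.3}, $\nabla_yU=G_0(\partial_xU)$ near the origin. Since $|\Id_l|=\sqrt l$ and $K=l^{1/4}$,
\[
\Lip(G_0)\le\frac1K+C\,\frac K{\sqrt l}+C\,\frac Kl\cdot\frac{\sqrt l}K\le Cl^{-1/4}. \qedhere
\]
\end{proof}

We now pass to a periodic solution for which the relation holds everywhere. Let $\mathcal N=[0,T]\times\T^{1+l}$, let $o=(0,0,0)\in\mathcal N$, and put $r=(t+x^2+|y|^2)^{1/2}$ near $o$.

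\begin{theorem}\label{th4.1}
There are $C$ and $l_0$, depending only on $\kappa$, such that the following holds for $l\ge l_0$ and $k=2(m+1)(l+1)$. There are a smooth function $\Psi:\mathcal N\setminus\{o\}\to\R^k$ and a smooth map $G:\R^k\to\R^{k\times l}$, with bounded derivatives of all positive orders, such that
\begin{equation}\label{eq4.5}
\partial_t\Psi=\tfrac12(\Delta_y\Psi-\partial_x^2\Psi),\qquad\nabla_y\Psi=G(\partial_x\Psi),\qquad\Lip(G)\le Cl^{-1/4}.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(i)] If $\kappa>0$, then $|\partial_x\Psi|\asymp r^{-\kappa}$ near $o$. If $\kappa>1$, then also $|\Psi|\asymp r^{1-\kappa}$ near $o$.
\item[\rm(ii)] If $\kappa=0$, then $G$ has compact support, $\Psi$ and its first spatial derivatives are bounded, and $\partial_x\Psi(0,x,0)$ has no limit as $x\downarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We split $U=U^\flat+U^\sharp$ by inserting $\chi(\lambda)$ and $1-\chi(\lambda)$ in \eqref{eq3.6}. The low-frequency part $U^\flat$ is smooth on $[0,T]\times\R^{1+l}$, the origin included; see \eqref{eqA.1}. After the substitution $\eta'=\lambda\eta$, each component of $U^\sharp$ is a constant multiple of the inverse Fourier transform in $(\lambda,\eta')\in\R^{1+l}$ of
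\[
a(t,\lambda,\eta')=\mathbf 1_{\{\lambda>0\}}(1-\chi(\lambda))\,\lambda^{\zeta-2-l}\,(P\nu_l^c)(\eta'/\lambda)\,e^{-t(|\eta'|^2-\lambda^2)/2}.
\]
This function is smooth and supported in $\{\lambda\ge1,\ 2\lambda^2\le|\eta'|^2\le4\lambda^2\}$. It satisfies $|\partial_t^j\partial^\beta_{\lambda,\eta'}a|\le C_{j,\beta}\lambda^{\kappa+2j-|\beta|}$ uniformly in $t\ge0$. By integration by parts, all derivatives of $U^\sharp$ decay faster than any power of $|(x,y)|$, uniformly in $t\in[0,T]$. Hence
\[
U^{\rm per}(t,\cdot)=\sum_{n\in2\pi\mathbb Z^{1+l}}U^\sharp(t,\cdot+n)
\]
is a smooth solution of \eqref{eq1.4} on $\mathcal N\setminus\{o\}$, and $U^{\rm per}-U$ is smooth near $o$.

Let $Z^*=\chi(x^2+|y|^2)\,\partial_xU$, regarded as a function on $\mathcal N\setminus\{o\}$, and put
\[
\rho_1=\partial_xU^{\rm per}-Z^*,\qquad\rho_2=\nabla_yU^{\rm per}-G_0(Z^*).
\]
Near $o$ we have $\rho_1=\partial_x(U^{\rm per}-U)$ and, by Proposition \ref{prop4.1}, $\rho_2=\nabla_y(U^{\rm per}-U)$. Thus $\rho_1$ and $\rho_2$ are smooth on all of $\mathcal N$, and
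\begin{equation}\label{eq4.6}
\nabla_yU^{\rm per}=G_0(\partial_xU^{\rm per}-\rho_1)+\rho_2 .
\end{equation}

\noindent\textbf{Step 2.} To absorb $\rho_1$ and $\rho_2$ we add components from which the point of $\mathcal N$ can be read off. Let $E=(E_0,\dots,E_l)$, where
\[
E_0=e^{ix+t/2},\qquad E_j=e^{i(lx+y_j)+(l^2-1)t/2},\quad1\le j\le l .
\]
These functions solve \eqref{eq1.4}, and $\nabla_yE=L\,\partial_xE$ for a linear map $L$ with $\Lip(L)=1/l$. The map $\partial_xE:\mathcal N\to\C^{1+l}$ is an injective immersion: its first component determines $(t,x)$, and then the others determine $y$. By Lemma \ref{le4.1}, applied to a constant sequence, $\rho_j=R_j(\partial_xE)$ with $R_j\in C_c^\infty$. For $A>0$ we define
\[
\Psi=(U^{\rm per},AE),\qquad G(Z,Z')=\Big(G_0\big(Z-R_1(Z'/A)\big)+R_2(Z'/A),\ LZ'\Big).
\]
Then $\Psi$ has $(m+1)(l+1)$ complex components, and the two equations in \eqref{eq4.5} hold by \eqref{eq4.6}. For fixed $l$ we have $\Lip(G)\le\Lip(G_0)+1/l+O(1/A)$. A large $A$ therefore gives the bound in \eqref{eq4.5}.

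\smallskip
\noindent\textbf{Step 3.} Near $o$ the function $\Psi$ differs from $(U,0)$ by a smooth function. Under parabolic dilations $|U|$ is homogeneous of degree $1-\kappa$, and $|\partial_xU|$, $|\nabla_yU|$ are homogeneous of degree $-\kappa$. For large $l$, neither $U$ nor $\partial_xU$ vanishes, by Proposition \ref{prop3.1}(i) with $n=-1,0$. This proves (i) and the boundedness in (ii).

If $\kappa=0$, then $v_{\zeta,c}(0,x,0)=x^{-\zeta}v_{\zeta,c}(0,1,0)$ for $x>0$. Here $\zeta$ is purely imaginary and nonzero, and $v(0,1,0)\ne0$. So there is no limit as $x\downarrow0$. Finally, we multiply $G$ by $\chi(|\cdot|/R)$ with $R\ge\sup|\partial_x\Psi|+l^{1/4}|G(0)|$. This preserves \eqref{eq4.5}, up to a change of $C$, and makes the support compact.
\end{proof}

\section{Blow-up for the related backward SPDEs}

We return to the notation $x\in\R^d$. We take $l=d-1$ and write $x=(x_1,y)$. We can now state and prove the main result.

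\begin{theorem}\label{th5.1}
Let $\kappa\ge0$. There are $m$, $C$ and $d_0$, depending only on $\kappa$, such that for all $d\ge d_0$, with $l=d-1$ and $k=2(m+1)d$, there exist $g$ and $\Phi$ satisfying Assumption (H2.1) with
\[
\alpha=Cd^{-1/2}
\]
and having the following properties. Put $x^*=(0,-\sqrt2B_T)\in\T^d$. The value function $V$ has a version $u$ which, together with all its spatial derivatives, is continuous on $([0,T]\times\T^d)\setminus\{(0,x^*)\}$, and which solves SPDE \eqref{eq1.3} pointwise for $t>0$. Almost surely:
\begin{itemize}
\item[\rm(i)] If $\kappa>1$, then
\[
\sup_x|u(t,x)|\asymp t^{(1-\kappa)/2}\ \text{ as }t\downarrow0,\qquad|u(0,x)|\asymp|x-x^*|^{1-\kappa}\ \text{ as }x\to x^*.
\]
Every version of $V(0,\cdot)$ is unbounded in every neighbourhood of $x^*$.
\item[\rm(ii)] If $\kappa>0$, then $\sup_x|\nabla u(t,x)|\asymp t^{-\kappa/2}$ as $t\downarrow0$.
\item[\rm(iii)] If $\kappa=0$, then $g$, $u$ and $\nabla u$ are bounded, but no version of $V(0,\cdot)$ is of class $C^1$.
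\end{itemize}
\end{theorem}

\begin{proof}
Let $\Psi$ and $G$ be given by Theorem \ref{th4.1}. For $z\in\R^{k\times d}$ with first column $z_1$ we put
\[
g(z)=\sqrt2\,G(z_1),\qquad\Phi=\Psi(T,\cdot),\qquad u(t,x)=\Psi\big(t,\,x+\sqrt2\,(0,B_T-B_t)\big).
\]
Then $\Lip(g)^2\le Cd^{-1/2}$, which is less than $1$ for large $d$. So Assumption (H2.1) holds.

Fix $(t,x)$ and let $U_s=X_s^{t,x}+\sqrt2\,(0,B_T-B_s)$. This process is $(\mathcal F_s)$-adapted and has the form required in \eqref{eq2.2}, with $\beta\beta^*=\operatorname{diag}(0,2\Id_l)$ and $\gamma=\Id_d$. For $\varepsilon>0$, all derivatives of $\Psi$ are bounded on $[\varepsilon,T]\times\T^d$. In \eqref{eq2.2}, applied to $\Psi$, the integrand of the $dr$-integral is
\[
-\partial_t\Psi+\Delta_y\Psi-\tfrac12(\partial_{x_1}^2\Psi+\Delta_y\Psi)=0 .
\]
The integrand of the backward integral is $\sqrt2\,\nabla_y\Psi=g(\nabla\Psi)$. Hence $(\Psi(s,U_s),\nabla\Psi(s,U_s))$ solves BDSDE \eqref{eq2.1} on $[t\vee\varepsilon,T]$. By uniqueness, $Y_s^{t,x}=\Psi(s,U_s)$ for all $s\in[t,T]$ with $s>0$.

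For $t>0$ this gives $V(t,x)=u(t,x)$ a.s. For $t=0$, the point $U_0$ is a.s.\ different from the origin of $\T^d$, because $B_T$ has a density. Letting $s\downarrow0$ and using the continuity of $Y^{0,x}$, we get $V(0,x)=u(0,x)$ a.s. Thus $u$ is a version of $V$, and its regularity follows from that of $\Psi$.

Next we apply \eqref{eq2.2} to $x+\sqrt2\,(0,B_T-B_s)$, for which $\gamma=0$. The integrand of the $dr$-integral is now $-\partial_t\Psi+\Delta_y\Psi=\frac12\Delta\Psi$. This is SPDE \eqref{eq1.3}.

Since $u(t,\cdot)$ is a translate of $\Psi(t,\cdot)$, the rates and bounds in (i)--(iii) follow from Theorem \ref{th4.1}; note that $|\nabla_y\Psi|\le C(1+|\partial_{x_1}\Psi|)$ by \eqref{eq4.5}. Finally, any version of $V(0,\cdot)$ agrees a.s.\ with $u(0,\cdot)$ on a fixed countable dense set, and $u(0,\cdot)$ is continuous away from $x^*$. In case (i) the version is therefore unbounded near $x^*$. In case (iii) a $C^1$ version would coincide with $u(0,\cdot)$ away from $x^*$, which contradicts Theorem \ref{th4.1}(ii).
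\end{proof}

Let $\alpha_d$ be the supremum of all $\alpha<1$ such that $V(0,\cdot)$ has a continuous version for all $k,l$ and all data satisfying Assumption (H2.1) with this $\alpha$. Proposition \ref{prop2.1} and Theorem \ref{th5.1} with $\kappa=2$ give the following bounds.

\begin{corollary}\label{cor5.1}
There is an absolute constant $C$ such that $\dfrac1{d-1}\le\alpha_d\le\dfrac C{\sqrt d}$ for all $d\ge2$.
\end{corollary}

\begin{remark}
The equation is autonomous. On a longer horizon the same data therefore produce the singularity at an interior time. After time reversal, $u$ solves the forward It\^o system
\[
du=\tfrac12\Delta u\,dt+\sqrt2\,G(\partial_1u)\,dB,
\]
and $v=\partial_1u$ solves the system of viscous conservation laws $dv=\frac12\Delta v\,dt+\sqrt2\,\partial_1G(v)\,dB$. For $\kappa>0$ the function $v$ becomes unbounded at time $T$, starting from smooth periodic data. So the boundedness theorem of \cite{DG15} has no analogue for systems, even with the identity as diffusion matrix and a small noise.
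\end{remark}

\section{Mean-field BDSDEs}

In this section $d=1$. We consider the system version of the split equations of \cite{BLX}, with forward coefficients $b=0$, $\sigma=1$ and without the terms $f$ and $h$. Let $\xi$ be square integrable and independent of $(W,B)$, with law $\mu\in\mathcal P_2(\R)$. Put $X_s^{t,\xi}=\xi+W_s-W_t$, and let
\begin{equation}\label{eq6.1}
Y_s^{t,x,\mu}=\Phi\big(X_T^{t,x},P_{X_T^{t,\xi}}\big)+\int_s^Tg(Z_r^{t,x,\mu})\dB{r}-\int_s^TZ_r^{t,x,\mu}\,dW_r .
\end{equation}
The value function is $V(t,x,\mu)=Y_t^{t,x,\mu}$. If $\Phi$ does not depend on the law, Proposition \ref{prop2.1} gives a continuous version of $V(t,\cdot)$ for every $\alpha<1$. The next theorem shows that the dependence on the law changes this. For systems, the obstacle described in \cite[Remark 4.2]{BLX} is a property of the equation.

\begin{theorem}\label{th6.1}
Let $\alpha\in(0,1)$. There exist $k,l$, a map $g:\R^k\to\R^{k\times l}$ as in Assumption (H2.1), a terminal function
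\[
\Phi(x,\mu)=F\Big(x,\int\cos(a)\,\mu(da),\dots,\int\cos(la)\,\mu(da)\Big),\qquad F\in C_b^\infty(\R^{1+l};\R^k),
\]
and a compact set $\mathcal K\subset\mathcal P_2(\R)$ with the following properties.
\begin{itemize}
\item[\rm(i)] For each fixed $\mu$, the field $V(\cdot,\cdot,\mu)$ has a version which is continuous on $[0,T]\times\R$ together with all its $x$-derivatives.
\item[\rm(ii)] Every version of $V$ satisfies $\sup_{\mu\in\mathcal K}|V(0,0,\mu)|=\infty$ a.s.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem \ref{th4.1} with $\kappa=2$ and with $l$ so large that $\Lip(G)^2\le\alpha$. Put $g=G$ and
\[
\Phi(x,\mu)=\Psi(T,x,\Gamma(\mu)),\qquad\Gamma_j(\mu)=16\,l\,e^{j^2T/2}\int\cos(ja)\,\mu(da),\quad1\le j\le l .
\]
The vector $y(t,\mu):=\Gamma(P_{X_T^{t,\xi}})$ is deterministic, with components $16\,l\,e^{j^2t/2}\int\cos(ja)\,\mu(da)$. We apply \eqref{eq2.2} to $\Psi$ and to $(X_s^{t,x},\,y(t,\mu)+B_T-B_s)$. The integrand of the $dr$-integral is $-\partial_t\Psi+\frac12\Delta_y\Psi-\frac12\partial_x^2\Psi=0$, and that of the backward integral is $\nabla_y\Psi=G(\partial_x\Psi)$. As in the proof of Theorem \ref{th5.1}, we obtain for each $(t,x,\mu)$
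\[
V(t,x,\mu)=\Psi\big(t,\,x,\,y(t,\mu)+B_T-B_t\big)\quad\text{a.s.}
\]
For fixed $\mu$ we have $y(0,\mu)+B_T\notin2\pi\mathbb Z^l$ a.s., so the singular point $o$ is not met. This proves (i).

For $\vartheta\in[-\pi,\pi]^l$, let $\mu_\vartheta$ be the probability measure on $[0,2\pi]$ with density
\[
\frac1{2\pi}\Big(1+\frac1{8l}\sum_{j=1}^l\vartheta_j\cos(ja)\Big).
\]
The map $\vartheta\mapsto\mu_\vartheta$ is continuous into $\mathcal P_2(\R)$, so its image $\mathcal K$ is compact. Moreover $y(0,\mu_\vartheta)=\vartheta$. For every version of $V$ we thus have, a.s.,
\[
V(0,0,\mu_\vartheta)=\Psi(0,0,\vartheta+B_T)\quad\text{for all rational }\vartheta\in[-\pi,\pi]^l .
\]
The points $\vartheta+B_T$ are dense in $\T^l$, and $|\Psi(0,0,y)|\asymp|y|^{-1}$ near $y=0$. This proves (ii).
\end{proof}

\appendix
\section{Appendix}

\subsection{The proof of Lemma \ref{le3.1}}

We split \eqref{eq3.1} by means of $\chi(\lambda)$ and $1-\chi(\lambda)$. Let $\varphi(\lambda,p)=\chi(\lambda)e^{i\lambda x}M(\lambda^2t,\lambda^2q)$. After $n$ integrations by parts, the first part becomes
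\begin{equation}\label{eqA.1}
\int_0^\infty\lambda^{\zeta-1}\varphi\,d\lambda=\frac{(-1)^n}{\zeta(\zeta+1)\cdots(\zeta+n-1)}\int_0^2\lambda^{\zeta+n-1}\,\partial_\lambda^n\varphi\,d\lambda .
\end{equation}
The right-hand side is meromorphic on $\{\operatorname{Re}\zeta>-n\}$, with residue $M(0,0)$ at $0$. It is smooth in $p$, including at $p=0$, and its derivatives are locally bounded by seminorms of $M$.

Consider the second part. Its derivatives in $p$ are integrals of the same form, with $\zeta$ shifted and $M$ replaced by one of its derivatives. Where $t+q>0$, they converge absolutely and locally uniformly for all $\zeta$, by the rapid decay of $M$. Where $x\ne0$, we use that $\lambda\partial_\lambda$ acts on $M(\lambda^2t,\lambda^2q)$ as $2(\theta\partial_\theta+\sigma\partial_\sigma)$. This gives
\[
|\partial_\lambda^j\{M(\lambda^2t,\lambda^2q)\}|\le C_j[M]_j\,\lambda^{-j},\qquad\text{uniformly in }t,q\ge0 .
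\]
Integrating $e^{i\lambda x}$ by parts sufficiently often, we obtain integrals that converge absolutely and uniformly up to $t=q=0$. Hence the second part is entire in $\zeta$ and smooth on $\D$, with the asserted bounds. Finally, \eqref{eq3.2} follows from the substitution $\lambda\to\lambda/\rho$ and analytic continuation. \qed

\subsection{The proof of Lemma \ref{le3.2}}

If $\omega$ is uniformly distributed on the unit sphere of $\R^l$, then $\sqrt l\,\omega_1$ has the density $p_l(r)=c_l(1-r^2/l)_+^{(l-3)/2}$, where $c_l\to(2\pi)^{-1/2}$. The Fourier transform $\hat p_l$ is even and entire, so $J_l(\sigma):=\hat p_l(\sqrt\sigma)$ is entire. By rotation invariance,
\begin{equation}\label{eqA.2}
M_l^c(\theta,\sigma)=\int_{\R^l}e^{-\theta(|\eta|^2-1)/2}\,J_l(|\eta|^2\sigma)\,\nu_l^c(\eta)\,d\eta .
\end{equation}

Fix $l$. Since $|\eta|^2\ge2$ on the support of $\nu_l^c$, all derivatives of $M_l^c$ are $O(e^{-\theta/2})$ for $\sigma\le1$. For $\sigma\ge1$ we use \eqref{eq3.3}. Each $\theta$-derivative of the integral there is the Fourier transform of a function of $\eta$ with fixed compact support, all of whose derivatives are $O(e^{-\theta/4})$. Its Schwartz seminorms in $y$ are therefore $O(e^{-\theta/4})$. Since $\partial_\sigma=\frac l{2|y|}\partial_{|y|}$, we conclude that $M_l^c\in\mathcal M$.

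Now let $l\to\infty$. For $l>4j+6$ we have $|\partial^jp_l(r)|\le C_j(1+|r|)^je^{-r^2/4}$, and $\partial^jp_l$ converges pointwise to the corresponding derivative of the standard Gaussian density. By dominated convergence, $\hat p_l(u)\to e^{-u^2/2}$ in each fixed Schwartz seminorm. For an even function $f$ we have $\frac d{d\sigma}f(\sqrt\sigma)=f_1(\sqrt\sigma)$, where
\[
f_1(u)=\frac{f'(u)}{2u}=\frac12\int_0^1f''(su)\,ds .
\]
The function $f_1$ is even. Each of its Schwartz seminorms is bounded by seminorms of $f$, by the first expression for $|u|\ge1$ and by the second for $|u|\le1$. Hence, for all $j$ and $n$,
\[
\sup_{\sigma\ge0}\,(1+\sigma)^n\big|\partial_\sigma^j\big(J_l(\sigma)-e^{-\sigma/2}\big)\big|\to0 .
\]
Since $|\eta|^2\to c$ uniformly on the support of $\nu_l^c$, the assertion follows from \eqref{eqA.2}. \qed

\subsection{The proof of Lemma \ref{le4.1}}

Let $v_\infty$ denote the limit, and fix $p_0\in\mathcal K$. A chart identifies a neighbourhood of $p_0$ with a neighbourhood of $0$ in an orthant of some $\R^j$. We multiply $v_l$, $v_\infty$ and $h$ by a cut-off function equal to $1$ near $0$, and extend them to $\R^j$ by applying Seeley's operator \cite{Se} in each boundary coordinate. This operator is linear, preserves smoothness and is bounded for the $C^1$-norm.

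Choose a linear map $\Pi:\R^n\to\R^j$ with $\Pi Dv_\infty(0)=\Id$. On a small fixed ball $B_r$ we have $\|\Pi Dv_l-\Id\|\le1/2$ in operator norm, for all large $l$. So $\Pi v_l$ is a diffeomorphism from $B_r$ onto its image, and the derivative of its inverse is bounded by $2$. For large $l$ the image contains the ball $B'$ of radius $r/4$ about $\Pi v_\infty(0)$.

Since $v_\infty$ is injective and $\mathcal K$ is compact, there is a fixed ball $O$ about $v_\infty(p_0)$ such that $\Pi O\subset B'$ and such that, for large $l$, the set $v_l^{-1}(O)$ lies in the part of $\mathcal K$ identified with a subset of $B_r$. On $O$, the function $h_O=h\circ(\Pi v_l)^{-1}\circ\Pi$ is smooth and has $C^1$-norm at most $C\|h\|_{C^1}$. It satisfies $h_O\circ v_l=h$ on $v_l^{-1}(O)$.

Finitely many such balls cover $v_\infty(\mathcal K)$. Take fixed functions $\psi_O\in C_c^\infty(O)$ whose sum equals $1$ near $v_\infty(\mathcal K)$. For large $l$, the function $h_0=\sum_O\psi_Oh_O$ has the required properties. \qed

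\end{document}
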